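\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\w}[1]{\widehat{#1}}
\newcommand{\op}{o_{\PP}}
\newcommand{\Op}{O_{\PP}}
\newcommand{\tod}{\overset{d}{\longrightarrow}}
\newcommand{\top}{\overset{\PP}{\longrightarrow}}
```

```latex
\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\w}[1]{\widehat{#1}}
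\newcommand{\op}{o_{\PP}}
\newcommand{\Op}{O_{\PP}}
\newcommand{\cvd}{\overset{d}{\longrightarrow}}
\newcommand{\cvp}{\overset{\PP}{\longrightarrow}}
\newcommand{\G}{\mathcal G}

\begin{document}
\title{\bf On the promotion time cure model\\ without a cure threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The asymptotic theory of the extended promotion time cure model assumes a cure
threshold: a time after which no event occurs, and which every subject can reach
uncensored. We remove this assumption, and ask of the follow-up only that it
identifies the model. The maximum likelihood estimator of the regression vector
remains asymptotically normal. For the cumulative hazard and the cure rate, the
answer depends on a truncated variance function $w$. The root-$n$ limit theorems
hold if and only if $w$ is bounded. The estimated cure rate is asymptotically
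normal, under a deterministic normalization or after studentization, if and only
if $w$ is slowly varying. In all cases we find the exact order of the error and
show that no estimator improves on it locally. The covariates may be unbounded
and the censoring may depend on them. An example shows that the estimator then
need not be asymptotically linear.
\end{abstract}

\section{Introduction}

In many studies of a time to event $T$, part of the population never experiences
the event. These subjects are called \textit{cured}, and their proportion given
covariates $X\in\R^d$ is often the quantity of main interest. The
\textit{promotion time cure model} (Yakovlev and Tsodikov, 1996; Tsodikov, 1998)
accounts for them by bounding the cumulative hazard of the Cox model. Portier,
Van Keilegom and El Ghouch (2018), hereafter PVE, studied the extension
\[
\mathcal P=\big\{(t,x)\mapsto\exp(-g(\gamma,x)\theta F(t))\ :\
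\gamma\in\R^q,\ \theta>0,\ F\in\mathcal F\big\},
\]
where $g>0$ is known. We take for $\mathcal F$ the continuous distribution
functions on $(0,\infty)$. The cure rate at $x$ is $\exp(-g(\gamma,x)\theta)$.

The main results of PVE, their Propositions 3 and 4, say that the nonparametric
maximum likelihood estimator (NPMLE) of $\gamma$ and $\Lambda=\theta F$ has a
Gaussian limit at rate $n^{-1/2}$, uniformly on $\R_{\geq0}$. Confidence intervals
for the cure rate follow. These results assume a \textit{cure threshold}: with $C$
the censoring time, there is $\tau<\infty$ such that
\begin{equation}\label{thr}
P(\tau<T<\infty)=0\qquad\text{and}\qquad P(C>\tau\mid X)>0\quad\text{a.s.}
\end{equation}
Condition \eqref{thr} keeps a fixed fraction of the sample at risk for as long as
events can occur. It excludes exponential, Weibull and lognormal $F$. It also
excludes studies in which events continue while the risk set dwindles to nothing.

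Our purpose is to determine what remains true without \eqref{thr}. The answer is
expressed through a function $w$ and a sequence $r_n$, both defined in
Section~\ref{s23}. The regularity conditions on $g$ are weaker than those of PVE.
We obtain the following.
\begin{enumerate}[(i)]
\item The estimator of $\gamma$ keeps its normal limit, however thin the late
follow-up (Proposition~\ref{p:gamma}).
\item The errors in $\Lambda$, in $\theta$ and in the cure rate are of exact order
$r_n$, and no estimator has a better local rate (Proposition~\ref{p:rate}).
\item The root-$n$ limit theorems for these three quantities hold if and only if
$w(0)<\infty$ (Proposition~\ref{p:weak}).
\item The estimators of $\theta$ and of the cure rate are asymptotically normal if
and only if $w$ is slowly varying at $0$. The same condition is necessary and
sufficient for the studentized statistics of PVE to be asymptotically standard
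normal (Proposition~\ref{p:normal} and Corollary~\ref{c:cure}). In particular
their confidence intervals remain valid, unchanged, in some models with infinite
asymptotic variance.
\end{enumerate}
For a sample mean, the analogue of (iv) is the classical description of the normal
domain of attraction, together with the theorem of Gin\'e, G\"otze and Mason (1997)
on Student's statistic. It cannot be deduced from them here, because the NPMLE need
not be close to any sum of independent terms (Example~\ref{ex2}). Our proofs rest
instead on two facts: the jumps of the estimator are positive, and an event can
only enlarge the later jumps.

Section~\ref{s2} sets out the framework and discusses earlier work.
Section~\ref{s3} states the results, and Section~\ref{s4} gives two examples. All
propositions are proved in the Appendix.

\section{Data, model and estimator}\label{s2}

\subsection{Framework}

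We observe $n$ independent copies $(Y_i,\delta_i,X_i)$ of $(Y,\delta,X)$, where
$Y=\min(T,C)$ and $\delta=1\{T\leq C,\,T<\infty\}$. The true model is
$P(T>t\mid X)=\exp(-g_0(X)\Lambda_0(t))$, with $g_0=g(\gamma_0,\cdot)$ and
$\Lambda_0=\theta_0F_0$. Put
\[
N(y)=\delta1\{Y\leq y\},\qquad R(y)=1\{Y\geq y\},\qquad
Q_\gamma(y)=E[g(\gamma,X)R(y)],\qquad Q_0=Q_{\gamma_0}.
\]
In place of \eqref{thr} we assume:
\begin{enumerate}
\item[(H1)] $T$ and $C$ are independent given $X$, and $Q_0(u)>0$ for
$d\Lambda_0$-almost every $u$.
\end{enumerate}
The second part of (H1) is needed for identification. Any mass of $\Lambda_0$ on
$\{Q_0=0\}$ can be deleted without changing the law of the data, and our results
then apply to the mass that is left.

We use the filtration $\mathcal F_y$ generated by all the $(X_i,C_i)$ and by the
$N_i(u)$, $u\leq y$. The processes
$M_i(y)=N_i(y)-\int_0^yg_0(X_i)R_i\,d\Lambda_0$ are orthogonal martingales, no two
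of which jump together, and for every nonnegative predictable process $f$,
\begin{equation}\label{comp}
E\int f\,dN_i=E\int f\,g_0(X_i)R_i\,d\Lambda_0
\end{equation}
(Andersen et al., 1993, Chapter II). Integrals without limits are over $\R_{\geq0}$.

\subsection{Nonparametric maximum likelihood}

Let $\w Q_\gamma(y)=n^{-1}\sum_ig(\gamma,X_i)R_i(y)$, and let $B\subset\R^q$ be
compact. The NPMLE derived by PVE is
\[
\w\gamma\in\underset{\gamma\in B}{\operatorname{argmax}}
\prod_{i=1}^n\big\{g(\gamma,X_i)/\w Q_\gamma(Y_i)\big\}^{\delta_i},\qquad
\w\Lambda(y)=n^{-1}\sum_{i=1}^n\frac{\delta_i1\{Y_i\leq y\}}{\w Q_{\w\gamma}(Y_i)},
\qquad\w\theta=\w\Lambda(\infty).
\]
Their at-risk process differs from ours only after $\tau$, where no event occurs.
The estimator is therefore the same, and it does not involve $\tau$. The cure rate
$p_0(x)=\exp(-g_0(x)\theta_0)$ is estimated by
$\w p(x)=\exp(-g(\w\gamma,x)\w\theta)$.

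\subsection{A measure of the follow-up}\label{s23}

For $s\geq0$ define
\[
w(s)=\int\frac{d\Lambda_0(u)}{\max\{Q_0(u),s\}},\qquad
D(s)=\int1\{Q_0(u)<s\}\,d\Lambda_0(u).
\]
Under \eqref{thr}, $Q_0$ is bounded below on the support of $\Lambda_0$, so that
$w(0)<\infty$. In general $sw(s)=\int\min(1,s/Q_0)\,d\Lambda_0$ is continuous,
nondecreasing, and tends to $0$ as $s\downarrow0$. Hence $ns^2w(s)=1$ has a unique
root $s_n$, and $s_n\downarrow0$. We set
\begin{equation}\label{rn}
r_n=\frac1{ns_n}=\int\min(1,s_n/Q_0)\,d\Lambda_0 .
\end{equation}
Then
\[
r_n\to0,\qquad D(s_n)\leq r_n,\qquad nr_n^2=w(s_n)\uparrow w(0)\in(0,\infty].
\]
Being monotone, $w$ is \textit{slowly varying} at $0$ exactly when
$w(2s)/w(s)\to1$ as $s\downarrow0$. This holds if $w(0)<\infty$, and also if, say,
$w(s)$ grows like a power of $\log(1/s)$.

\subsection{Link with earlier results}

\subsubsection{Cure models and the Cox model}

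The NPMLE of the promotion time model was studied by Zeng, Yin and Ibrahim (2006)
and by Portier, El Ghouch and Van Keilegom (2017), in settings where some subjects
are known to be cured. The published version of PVE (Beyhum et al., 2022) also
treats misspecified and high-dimensional models, which we do not consider.

For the Cox model with bounded covariates, Andersen and Gill (1982) obtained the
limit of $\w\gamma$ from data on the whole time axis, and Prentice and Self (1983)
considered general relative risks. Proposition~\ref{p:gamma} is a result of this
kind. For the Breslow estimator with unbounded covariates, Lopuha\"a and Nane
(2013) give a linear representation on intervals that stop short of the end of
follow-up. Such intervals do not reach $\theta_0$ unless \eqref{thr} holds.

\subsubsection{The Kaplan--Meier estimator}

Without covariates, $w(0)<\infty$ is the variance condition of Gill (1983) and
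Ying (1989), which Maller and Zhou (1996) use for the cure proportion. Chen and Lo
(1997) found necessary and sufficient conditions for rates of uniform convergence
of the Kaplan--Meier estimator on the whole line, by approximating it with an
average of independent variables. Proposition~\ref{p:lin} follows their idea. The
sequence $r_n$ is a variant of the $K$-function of Klass (1980).

\section{Asymptotics}\label{s3}

\subsection{Consistency of $\w\gamma$}

Let $\ell_\gamma=\log(g(\gamma,\cdot)/g_0)$,
$g^*=\sup_{\gamma\in B}g(\gamma,\cdot)$ and $\ell^*=\sup_{\gamma\in B}|\ell_\gamma|$.
\begin{enumerate}
\item[(H2)] If $\gamma\in B$ and $\ell_\gamma(X)$ is a.s.\ constant on
$\{\delta=1\}$, then $\gamma=\gamma_0$.
\item[(H3)] $\gamma_0$ is an interior point of $B$.
\item[(H4)] For every $x$, $g(\cdot,x)$ is continuous on $B$. Moreover
$E[g^*(X)]<\infty$ and $E[\delta\ell^*(X)]<\infty$.
\end{enumerate}

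\begin{proposition}\label{p:cons}
Under (H1)--(H4), $\w\gamma\cvp\gamma_0$.
\end{proposition}

\subsection{Asymptotic normality of $\w\gamma$}

Write $d_\gamma=\nabla_\gamma\log g(\gamma,\cdot)$, $d_0=d_{\gamma_0}$ and
$E_uf=E[f(X)g_0(X)R(u)]/Q_0(u)$. With $v^{\otimes2}=vv^T$, let
\[
h_0(u)=E_ud_0,\qquad\Sigma(u)=E_ud_0^{\otimes2}-h_0(u)^{\otimes2},\qquad
I_0=\int\Sigma\,Q_0\,d\Lambda_0 .
\]
\begin{enumerate}
\item[(H5)] $I_0$ is nonsingular.
\item[(H6)] On a closed ball $B_0\subset B$ with centre $\gamma_0$ and radius
$\eta_0>0$, $g(\cdot,x)$ is continuously differentiable for every $x$, and
$L=\sup_{\gamma\in B_0}|d_\gamma|$ satisfies $E[L^2(X)g^*(X)]<\infty$.
\end{enumerate}
The six hypotheses of PVE imply (H1)--(H6), since in their notation $g^*\leq M_1$
and $L\leq M_2/m_1$. We need neither a second moment of $g^*$ nor a Lipschitz
gradient. For $g(\gamma,x)=\exp(\gamma^Tx)$, (H2) and (H4)--(H6) hold if
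$E\exp(\gamma^TX)$ is finite on a neighbourhood of $B$ and $X$ has a nonsingular
variance given $\delta=1$.

\begin{proposition}\label{p:gamma}
Under (H1)--(H6),
\[
n^{1/2}(\w\gamma-\gamma_0)=I_0^{-1}n^{-1/2}\sum_{i=1}^n
\int\{d_0(X_i)-h_0(u)\}\,dM_i(u)+\op(1)\ \cvd\ \mathcal N(0,I_0^{-1}).
\]
\end{proposition}

\subsection{Rate and weak convergence of $\w\Lambda$}

\begin{proposition}\label{p:rate}
Assume (H1)--(H6).
\begin{enumerate}[(i)]
\item We have $\sup_{y\geq0}|\w\Lambda(y)-\Lambda_0(y)|=\Op(r_n)$, and there is
$c>0$ such that $\liminf_n\PP(\w\theta\leq\theta_0-cr_n)>0$.
\item Let $\PP_n$ be the law of the sample when $d\Lambda_0$ is replaced by
$\{1+\min(1,s_n/Q_0)\}\,d\Lambda_0$, while $\gamma_0$ and the law of $(X,C)$ are
unchanged. The total mass becomes $\theta_n=\theta_0+r_n$. For every $n$ and every
estimator $\check\theta$,
\[
\max\big\{\PP(|\check\theta-\theta_0|\geq r_n/2),\
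\PP_n(|\check\theta-\theta_n|\geq r_n/2)\big\}\geq1/4,
\]
whereas $(\w\theta-\theta_n)/r_n$ is bounded in $\PP_n$-probability.
\end{enumerate}
\end{proposition}

The next result identifies the exact range of validity of Proposition 4 of PVE. Put
$H(y)=\int_0^yh_0\,d\Lambda_0$.

\begin{proposition}\label{p:weak}
Under (H1)--(H6), the following are equivalent:
\begin{enumerate}[(a)]
\item $w(0)=\int d\Lambda_0/Q_0<\infty$;
\item $n^{1/2}(\w\Lambda-\Lambda_0)$ converges weakly in $\ell^\infty(\R_{\geq0})$
to a tight limit;
\item $n^{1/2}(\w\theta-\theta_0)$ is bounded in probability along some subsequence.
\end{enumerate}
In that case $\int|h_0|\,d\Lambda_0<\infty$,
\begin{equation}\label{rep}
\sup_{y\geq0}\Big|\w\Lambda(y)-\Lambda_0(y)-n^{-1}\sum_{i=1}^n\int_0^y\frac{dM_i}{Q_0}
+H(y)^T(\w\gamma-\gamma_0)\Big|=\op(n^{-1/2}),
\end{equation}
and the limit in (b) is centred Gaussian with covariance
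$\int_0^{y\wedge y'}d\Lambda_0/Q_0+H(y)^TI_0^{-1}H(y')$.
\end{proposition}

\subsection{Asymptotic normality of $\w\theta$}

With $\w h_\gamma=\nabla_\gamma\w Q_\gamma/\w Q_\gamma$, the variance estimator of
PVE is $\w v_\theta=\w w+\w H^T\w I^{-1}\w H$, where
\[
\w w=n^{-1}\sum_{i=1}^n\frac{\delta_i}{\w Q_{\w\gamma}(Y_i)^2},\qquad
\w H=\int\w h_{\w\gamma}\,d\w\Lambda,\qquad
\w I=n^{-1}\sum_{i=1}^n\delta_i\{d_{\w\gamma}(X_i)-\w h_{\w\gamma}(Y_i)\}^{\otimes2}.
\]
It is well defined with probability tending to one. Our main result follows.

\begin{proposition}\label{p:normal}
Under (H1)--(H6), the following are equivalent:
\begin{enumerate}[(a)]
\item $w$ is slowly varying at $0$;
\item $(\w\theta-\theta_0)/a_n\cvd\mathcal N(0,1)$ for some constants $a_n>0$;
\item $n^{1/2}(\w\theta-\theta_0)/\w v_\theta^{1/2}\cvd\mathcal N(0,1)$.
\end{enumerate}
In (b) one may take $a_n=r_n$ if $w(0)=\infty$. Otherwise one may take
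$a_n=(v_\theta/n)^{1/2}$, where $v_\theta=w(0)+H(\infty)^TI_0^{-1}H(\infty)$.
\end{proposition}

Outside the normal domain, a mild extra condition makes $\w\theta$ behave like a
sample mean. Define $\rho(u)=E_ug_0=E[g_0^2(X)R(u)]/Q_0(u)$.

\begin{proposition}\label{p:lin}
Assume (H1)--(H6), $w(0)=\infty$ and $\int\rho\,d\Lambda_0<\infty$. Then
\[
\w\theta=n^{-1}\sum_{i=1}^n\delta_i/Q_0(Y_i)+\op(r_n).
\]
The condition on $\rho$ holds if $g_0$ is bounded, if $C$ is independent of $X$, or
if $\int|\log Q_0|\,d\Lambda_0<\infty$. Under (H1)--(H6), if $D$ is regularly
varying at $0$ with index $\kappa\in(0,1)$, then $(\w\theta-\theta_0)/r_n$ converges
to the centred stable law with L\'evy density $\kappa(1-\kappa)v^{-2-\kappa}$, $v>0$.
\end{proposition}

Example~\ref{ex2} shows that the condition on $\rho$ cannot be dropped. No other
result of the paper requires it.

\subsection{Cure rate estimation}

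Fix $x$, and let $\w u=\w\theta d_{\w\gamma}(x)-\w H$ and
$\w v_p=\w p(x)^2g(\w\gamma,x)^2(\w w+\w u^T\w I^{-1}\w u)$.

\begin{corollary}\label{c:cure}
Under (H1)--(H6), $\w p(x)-p_0(x)$ is $\Op(r_n)$, and it is $\op(r_n)$ along no
subsequence. Conditions (a)--(c) of Proposition~\ref{p:normal} remain equivalent
when $(\w\theta,\theta_0,\w v_\theta)$ is replaced by $(\w p(x),p_0(x),\w v_p)$. If
$w(0)<\infty$, then $n^{1/2}(\w p(x)-p_0(x))$ is asymptotically centred normal with
variance
\[
v_p=p_0(x)^2g_0(x)^2\{w(0)+u_0^TI_0^{-1}u_0\},\qquad u_0=\theta_0d_0(x)-H(\infty).
\]
\end{corollary}

\section{Examples}\label{s4}

\begin{example}[Proportional tails]
Let $C$ be independent of $X$, and let $1-F_0(u)=P(C\geq u)^\kappa$. This covers
exponential $F_0$ and $C$, with $\kappa$ the ratio of their rates. For $\kappa=1$
it also covers $F_0$ and $C$ uniform on the same interval. Condition \eqref{thr}
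fails for every $\kappa$. With $m=E[g_0(X)e^{-\theta_0g_0(X)}]$, we have
$Q_0(u)\sim mP(C\geq u)$ in the tail, so that $D(s)\sim\theta_0(s/m)^\kappa$. Since
$w(s)=\int_s^\infty D(v)v^{-2}dv$, we obtain:
\begin{center}
\begin{tabular}{c|ccc}
 & order of $r_n$ & limit law of $\w p(x)$ & studentized statistic\\ \hline
$\kappa>1$ & $n^{-1/2}$ & normal & $\to\mathcal N(0,1)$\\
$\kappa=1$ & $(\log n/n)^{1/2}$ & normal & $\to\mathcal N(0,1)$\\
$\kappa<1$ & $n^{-\kappa/(1+\kappa)}$ & stable, index $1+\kappa$ & $\not\to\mathcal N(0,1)$
\end{tabular}
\end{center}
\end{example}

\begin{example}[No linear representation]\label{ex2}
Take $g(\gamma,x)=e^{\gamma x}$, $\gamma_0=1$ and $\Lambda_0(u)=\min(u,1)$. For
$k\geq1$ let $a_k=2^{2^k}$ and $t_k=1-1/a_{k+1}$. Let $(X,C)=(\log a_k,t_k)$ with
probability proportional to $e^{-a_k}$. Then (H1)--(H6) hold. Consider the sample
sizes $n=\lceil1/P(Y>t_{k-1})\rceil$, which are of order $e^{2a_k}$.

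For large $k$ we have $nQ_0\geq e^{a_k}$ on $[0,t_{k-1}]$. Also
$nQ_0(t_{k-1}+v/a_k)\sim a_ke^{-v}$, uniformly in $0<v\leq1-1/a_k$. So \eqref{rn}
gives $r_n\sim1/a_k$, and $w(0)=\infty$. By Lemma~\ref{l:risk} and \eqref{dec}
below, applied with $K=e^{a_k}/a_k^2$, the interval $[0,t_{k-1}]$ contributes
$\op(r_n)$ to the error. The number of subjects at risk after $t_{k-1}$ converges to
a Poisson variable $\nu$ with mean $1$. With probability tending to one they all
have $g_0=a_k$, and each fails with probability tending to $1-e^{-1}$. If $\nu'$ of
them are censored, \eqref{B5} gives
\[
(\w\theta-\theta_0)/r_n\cvd U=-1+\sum_{\nu'<j\leq\nu}j^{-1}.
\]
The variable $U$ is nondegenerate and $-1\leq U\leq\log(1+\nu)$. So it is not
normal, and $E\exp(c|U|\log(1+|U|))<\infty$ for all $c$. It is therefore not
infinitely divisible (Sato, 1999, Theorem 26.1). Consequently there are no functions
$\psi_n$ with $(\w\theta-\theta_0)/r_n=\sum_i\psi_n(Y_i,\delta_i,X_i)+\op(1)$.
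\end{example}

\appendix
\bigskip
\noindent{\Large\bf Appendices}
\medskip

Section~\ref{A} proves the propositions. It relies on statements (B.1)--(B.6),
proved in Section~\ref{B}, and on the lemmas of Section~\ref{C}, which depend on
neither of the other two sections.

We use the following notation. Let $N_\bullet=\sum_iN_i$, $M_\bullet=\sum_iM_i$,
$G_\gamma=n\w Q_\gamma$, $G=G_{\gamma_0}$ and $\Delta=\gamma-\gamma_0$. The average
of a function $f$ over the risk set is
$\bar f(u)=\sum_if(X_i)g_0(X_i)R_i(u)/G(u)$, with $0/0=0$. By \eqref{comp}, for
$f\geq0$,
\begin{equation}\label{avg}
E\Big[n^{-1}\int_t^\infty\bar f\,dN_\bullet\Big]=E[\delta f(X)1\{Y>t\}]
\leq\{\theta_0-\Lambda_0(t)\}E[f(X)g_0(X)].
\end{equation}
Call $t$ \textit{admissible} if $Q_0(t)>0$ and $\Lambda_0(t)>0$. By (H1) and the
continuity of $\Lambda_0$, there are admissible $t$ with $\theta_0-\Lambda_0(t)$
arbitrarily small. ``Letting $t$ increase'' means taking a limit along such $t$.
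Finally, the estimator with known $\gamma_0$, its normalized error and its
normalized variance estimator are
\[
\widetilde\Lambda(y)=\int_0^y\frac{dN_\bullet}G,\qquad
U_n(y)=\frac{\widetilde\Lambda(y)-\Lambda_0(y)}{r_n},\qquad U_n=U_n(\infty),\qquad
V_n=r_n^{-2}\int\frac{dN_\bullet}{G^2}.
\]
The letter $c$ denotes a constant that may change from line to line.

\section{Proofs of the propositions}\label{A}

\subsection{Proof of Proposition \ref{p:cons}}

The estimator $\w\gamma$ maximizes
\[
\mathbb L_n(\gamma)=n^{-1}\sum_{i=1}^n\delta_i
\big\{\ell_\gamma(X_i)-\log\overline{e^{\ell_\gamma}}(Y_i)\big\},
\]
and $\mathbb L_n(\gamma_0)=0$. For admissible $t$, let $\mathbb L_n^t$ be the part
of this sum with $Y_i\leq t$. By (H4), $\w Q_\gamma(u)\cvp Q_\gamma(u)$ uniformly in
$(\gamma,u)$, and $Q_\gamma(u)$ is bounded away from $0$ on $B\times[0,t]$. A class
that is continuous in $\gamma\in B$ and has an integrable envelope is
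Glivenko--Cantelli. So $\mathbb L_n^t$ converges uniformly on $B$ to the continuous
function
\[
\mathbb L^t(\gamma)=-\int_0^t\{\log E_ue^{\ell_\gamma}-E_u\ell_\gamma\}\,
Q_0(u)\,d\Lambda_0(u).
\]
By Jensen's inequality $\mathbb L^t(\gamma)$ is nonpositive and nonincreasing in
$t$. If it vanishes, then $\ell_\gamma(X)$ is a.s.\ constant on $\{Y\geq u\}$ for
$d\Lambda_0$-almost every $u\leq t$. These events are nested and cover
$\{\delta=1\}$ up to a null set, so $\gamma=\gamma_0$ by (H2). Thus for each
$\eta>0$ the supremum of $\mathbb L^t$ over $|\Delta|\geq\eta$ stays below a
negative constant as $t$ increases.

By Jensen's inequality again,
\[
\sup_{\gamma\in B}(\mathbb L_n-\mathbb L_n^t)(\gamma)\leq
n^{-1}\sum_i\delta_i1\{Y_i>t\}\{\ell^*(X_i)+\overline{\ell^*}(Y_i)\}.
\]
By \eqref{avg} the right side has mean $2E[\delta\ell^*(X)1\{Y>t\}]$, which tends to
$0$ as $t$ increases. Hence $\sup_{|\Delta|\geq\eta}\mathbb L_n<0$ with probability
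tending to one.\qed

\subsection{Proof of Proposition \ref{p:gamma}}

Write $\mathbb L_n(\gamma)=n^{-1/2}\mathbb Z_n(\ell_\gamma)-\mathbb J_n(\gamma)$,
where
\[
\mathbb Z_n(f)=n^{-1/2}\sum_{i=1}^n\int\{f(X_i)-\bar f\}\,dN_i,\qquad
\mathbb J_n(\gamma)=n^{-1}\int\{\log\overline{e^{\ell_\gamma}}-\bar\ell_\gamma\}\,dN_\bullet .
\]
The compensators in $\mathbb Z_n(f)$ sum to zero. So $dN_i$ may be replaced by
$dM_i$ there, and $E\mathbb Z_n(f)^2\leq E[\delta f^2(X)]$. We use three statements.
First, for every sequence $\eta_n\downarrow0$,
\begin{equation}\label{B1}
\sup_{0<|\Delta|\leq\eta_n}|\Delta|^{-2}\,
\big|\mathbb J_n(\gamma)-\Delta^TI_0\Delta/2\big|=\op(1).\tag{B.1}
\end{equation}
Second, for each $K$ there are events $\Omega_{n,K}$ of probability at least $1-c/K$,
and a constant $c_K$, such that for all $n$, $\eta\leq\eta_0$ and $\alpha\leq1$,
\begin{equation}\label{B2}
E\Big[1_{\Omega_{n,K}}\sup_{|v|,|v'|\leq1,\ |v-v'|\leq\alpha}
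|\mathbb Z_n(\ell_{\gamma_0+\eta v}-\ell_{\gamma_0+\eta v'})|\Big]
\leq c_K\eta\alpha^{1/2}.\tag{B.2}
\end{equation}
Third,
\begin{equation}\label{B3}
\mathbb Z_n(d_0)=n^{-1/2}\sum_{i=1}^n\int\{d_0(X_i)-h_0\}\,dM_i+\op(1).\tag{B.3}
\end{equation}
The sum in \eqref{B3} has independent centred terms with variance $I_0$.

Let $\w v=n^{1/2}(\w\gamma-\gamma_0)$. By consistency, \eqref{B1}, (H5) and
$\mathbb L_n(\w\gamma)\geq0$, there is $c>0$ such that
$n^{1/2}\mathbb Z_n(\ell_{\w\gamma})\geq c|\w v|^2$ and
$|\w\gamma-\gamma_0|\leq\eta_0/2$ with probability tending to one. Apply \eqref{B2}
with $\eta=2^jn^{-1/2}$, $\alpha=1$ and $v'=0$. By Markov's inequality, the
probability that this event, $\Omega_{n,K}$ and $2^{j-1}<|\w v|\leq2^j$ all occur is
at most $4c_K2^{-j}/c$. Summing over large $j$ gives $\w v=\Op(1)$.

For fixed $v$, dominated convergence shows that
$\mathbb Z_n(n^{1/2}\ell_{\gamma_0+v/\sqrt n}-v^Td_0)\to0$ in $L^2$. By \eqref{B2}
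the convergence in probability is uniform on bounded sets. With \eqref{B1} this gives
\[
n\mathbb L_n(\gamma_0+n^{-1/2}v)=v^T\mathbb Z_n(d_0)-v^TI_0v/2+\op(1),
\]
uniformly on bounded sets. Comparing the values at $\w v$ and at
$I_0^{-1}\mathbb Z_n(d_0)$ shows that these two points differ by $\op(1)$. Now apply
\eqref{B3}.\qed

\subsection{Proofs of Propositions \ref{p:rate} and \ref{p:weak}}

The effect of estimating $\gamma_0$ is described by three more statements. In all
cases,
\begin{equation}\label{B4}
\w w/n=r_n^2V_n(1+\op(1)),\qquad\w I\cvp I_0.\tag{B.4}
\end{equation}
If $w(0)=\infty$, then
\begin{equation}\label{B5}
\sup_y|\w\Lambda(y)-\widetilde\Lambda(y)|+n^{-1/2}|\w H|=\op(r_n).\tag{B.5}
\end{equation}
If $w(0)<\infty$, then $\int|h_0|\,d\Lambda_0<\infty$ and
\begin{equation}\label{B6}
\sup_y|\w\Lambda(y)-\widetilde\Lambda(y)+H(y)^T(\w\gamma-\gamma_0)|=\op(n^{-1/2}),
\qquad\w H\cvp H(\infty).\tag{B.6}
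\end{equation}

\paragraph{The case $w(0)<\infty$.}
Here $nr_n^2\to w(0)$ and $w$ is slowly varying. Lemmas~\ref{l:sv} and \ref{l:clt}
together with \eqref{B6} give \eqref{rep}. Consider the martingale with components
\[
n^{-1/2}\sum_i\int_0^y\frac{dM_i}{Q_0}\qquad\text{and}\qquad
n^{-1/2}\sum_i\int_0^y\{d_0(X_i)-h_0\}\,dM_i,\qquad y\in[0,\infty].
\]
Its summands are i.i.d.\ and square integrable. So the Lindeberg condition holds,
and its predictable covariation converges by the law of large numbers. The cross
term has limit zero because $E_u(d_0-h_0(u))=0$. By Rebolledo's theorem (Andersen et
al., 1993, Theorem II.5.1), the two components converge jointly to independent
continuous Gaussian martingales. This proves (a)$\Rightarrow$(b) in
Proposition~\ref{p:weak}, with the stated covariance. It also proves
Proposition~\ref{p:rate}(i) in this case.

\paragraph{The case $w(0)=\infty$.}
The upper bound in Proposition~\ref{p:rate}(i) follows from Lemma~\ref{l:bound} and
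\eqref{B5}. Suppose that $\liminf_n\PP(U_n\leq-c)=0$ for all $c>0$. Then the
negative part of $U_n$ tends to $0$ in probability along a subsequence, and in $L^1$
by Lemma~\ref{l:bound}. As $EU_n\leq0$, we get $U_n\cvp0$ along that subsequence,
which contradicts Lemma~\ref{l:skew}. With \eqref{B5} this proves the lower bound.
Since $n^{1/2}r_n\to\infty$, condition (c) of Proposition~\ref{p:weak} fails. The
implication (b)$\Rightarrow$(c) is immediate, so Proposition~\ref{p:weak} is proved.

\paragraph{Proposition \ref{p:rate}(ii).}
Let $\phi=\min(1,s_n/Q_0)$, so that $\int\phi\,d\Lambda_0=r_n$. One observation has
log-likelihood ratio $\delta\log(1+\phi(Y))-g_0(X)\int_0^Y\phi\,d\Lambda_0$. Raising
the hazard lowers $E[g_0(X)R(u)]$. So by \eqref{comp}, the Kullback--Leibler
divergence of $\PP_n$ from $\PP$ is at most
\[
n\int\{(1+\phi)\log(1+\phi)-\phi\}Q_0\,d\Lambda_0
\leq\frac n2\int\phi^2Q_0\,d\Lambda_0\leq\frac{ns_nr_n}2=\frac12 .
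\]
By Pinsker's inequality the total variation distance is at most $1/2$. The two error
probabilities therefore sum to at least $1/2$. A bounded divergence also makes
$\PP_n$ contiguous to $\PP$, so the last assertion follows from (i).\qed

\subsection{Proof of Proposition \ref{p:normal}}

If $w(0)<\infty$, then (a) holds. Proposition~\ref{p:weak} gives (b).
Lemma~\ref{l:clt}, \eqref{B4} and \eqref{B6} give $\w v_\theta\cvp v_\theta$, and
hence (c). From now on let $w(0)=\infty$. By \eqref{B4} and \eqref{B5},
\begin{equation}\label{red}
(\w\theta-\theta_0)/r_n=U_n+\op(1),\qquad\w v_\theta/(nr_n^2)=V_n+\op(1).
\end{equation}
So (a) implies (b) and (c), by Lemmas~\ref{l:sv} and \ref{l:clt}.

\paragraph{(b)$\Rightarrow$(a).}
Since $U_n$ is tight, $a_n/r_n$ is bounded. Every subsequence thus has a further
subsequence along which $U_n\cvd\mathcal N(0,\sigma^2)$ for some $\sigma\geq0$.
Lemma~\ref{l:skew} gives $D(s_n)=o(r_n)$, and Lemma~\ref{l:sv} gives (a).

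\paragraph{(c)$\Rightarrow$(a).}
We integrate an exponential supermartingale over its parameter, as in the method of
mixtures for self-normalized processes (de la Pe\~na, Klass and Lai, 2004). Let
$Z_n$ be the statistic in (c). Suppose that (c) holds and (a) fails. By
Lemma~\ref{l:sv} there is $\beta>0$ such that $D(s_n)\geq\beta r_n$ along a
subsequence. Along a further one, $(U_n,V_n,Z_n)\cvd(U,V,Z)$. Here $Z$ is standard
normal, and $U=ZV^{1/2}$ by \eqref{red}. Fatou's lemma and Lemmas~\ref{l:bound} and
\ref{l:exp} give $EV^{1/2}<\infty$ and
\[
\varphi(\lambda):=Ee^{\lambda U-\lambda^2V/2}\leq
\min\{1,\ e^{-\beta\lambda/3}+1/\lambda\},\qquad\lambda>0.
\]
On $\{V=0\}$ we have $U=0$. So $P(V=0)\leq\varphi(\lambda)$ for every $\lambda$, and
$V>0$ a.s. Consider
\[
\mathcal I=E\int_0^\infty(e^{\lambda U}-1-\lambda U)\,e^{-\lambda^2V/2}\,
\frac{d\lambda}\lambda,
\]
whose integrand is nonnegative. The substitution $v=\lambda V^{1/2}$ gives
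\[
\mathcal I=\int_0^\infty E[e^{vZ}-1-vZ]\,e^{-v^2/2}\frac{dv}v
=\int_0^\infty(1-e^{-v^2/2})\frac{dv}v=\infty .
\]
On the other hand,
$\varphi(\lambda)-Ee^{-\lambda^2V/2}\leq\min\{\lambda EV^{1/2},\varphi(\lambda)\}$
and $E\int_0^\infty|U|e^{-\lambda^2V/2}d\lambda=E|Z|\int_0^\infty e^{-v^2/2}dv=1$.
Hence
\[
\mathcal I\leq EV^{1/2}+\int_1^\infty\varphi(\lambda)\frac{d\lambda}\lambda+1<\infty,
\]
which is a contradiction.\qed

\subsection{Proof of Proposition \ref{p:lin}}

By \eqref{B5} it suffices to show that $\int|1/G-1/(nQ_0)|\,dN_\bullet=\op(r_n)$. Fix
$K\geq1$. The probability of an event at a time when $Q_0<s_n/K$ is at most
$ns_nD(s_n)/K\leq1/K$. By \eqref{comp} and Lemma~\ref{l:risk}, the integral over the
other times has mean at most
\[
\int_{Q_0\geq s_n/K}\Big(\frac\rho{nQ_0}\Big)^{1/2}d\Lambda_0\leq
\Big(\frac{\theta_0\int\rho\,d\Lambda_0}{nQ_0(t)}\Big)^{1/2}
+\Big(\int_t^\infty\rho\,d\Lambda_0\Big)^{1/2}\Big(\frac{w(s_n/K)}n\Big)^{1/2}
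\]
for any admissible $t$. The first term is $o(r_n)$, and $w(s_n/K)/n\leq Kr_n^2$. Let
$n$, then $t$, then $K$ increase.

If $g_0$ is bounded, so is $\rho$. If $C$ is independent of $X$, then
$\int\rho\,d\Lambda_0=\log(E[g_0]/E[g_0e^{-\theta_0g_0}])$. For the third condition,
fix an admissible $t$. We have $\int_0^t\rho\,d\Lambda_0\leq E[g_0]/Q_0(t)$. For
$u\geq t$ and $a\geq0$,
\[
E[g_0^2R(u)]\leq aQ_0(u)+E[g_0^2e^{-g_0\Lambda_0(t)}1\{g_0>a\}]
\leq aQ_0(u)+ce^{-a\Lambda_0(t)/2}.
\]
The choice $a=2|\log Q_0(u)|/\Lambda_0(t)$ gives $\rho(u)\leq c(1+|\log Q_0(u)|)$.

Now let $D$ be regularly varying with index $\kappa\in(0,1)$. Then
$\int_0^1D(s)\,ds/s<\infty$, which is the third condition. The variable
$\zeta=\delta/Q_0(Y)$ has mean $\theta_0$. Karamata's theorem gives
$sw(s)\sim D(s)/(1-\kappa)$, so that $w(0)=\infty$, and
\[
P(\zeta>1/s)=\int_{Q_0<s}Q_0\,d\Lambda_0\sim\frac{\kappa}{1+\kappa}\,sD(s).
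\]
Thus $nP(\zeta>vnr_n)\to\kappa(1-\kappa)(1+\kappa)^{-1}v^{-1-\kappa}$. The stable
limit theorem for i.i.d.\ sums (Feller, 1971, Section XVII.5) ends the proof.\qed

\subsection{Proof of Corollary \ref{c:cure}}

As $n^{-1/2}=O(r_n)$, a Taylor expansion gives
\[
\w p(x)-p_0(x)=-p_0(x)g_0(x)\{\w\theta-\theta_0+\theta_0d_0(x)^T(\w\gamma-\gamma_0)\}
+\op(r_n).
\]
If $w(0)<\infty$, the joint convergence proved above yields the limit
$\mathcal N(0,v_p)$, where $v_p>0$, and \eqref{B4} and \eqref{B6} yield
$\w v_p\cvp v_p$. If $w(0)=\infty$, then \eqref{red} holds for
$-(\w p(x)-p_0(x))/(p_0g_0)(x)$ and $\w v_p/(p_0g_0)^2(x)$. This is the only property
of the estimators that the proofs above use in that case.\qed

\section{Proofs of the statements (B.1) to (B.6)}\label{B}

Let $\Gamma_n=n^{-1}\sum_iL^2(X_i)g^*(X_i)=\Op(1)$ and
$e_\gamma=e^{\ell_\gamma}-1-\ell_\gamma$. For $\gamma\in B_0$ we have
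$|\ell_\gamma|\leq|\Delta|L$ and $0\leq g_0e_\gamma\leq|\Delta|^2L^2g^*/2$. With the
Cauchy--Schwarz inequality this gives, wherever $G>0$,
\begin{equation}\label{cs}
\frac{G_\gamma}G=1+\bar\ell_\gamma+\bar e_\gamma,\qquad
\bar\ell_\gamma^2\leq\frac{n|\Delta|^2\Gamma_n}G,\qquad
0\leq\bar e_\gamma\leq\frac{n|\Delta|^2\Gamma_n}{2G},\qquad
|\w h_\gamma|^2\leq\frac{n\Gamma_n}{G_\gamma}.
\end{equation}
We also use that $E[\widetilde\Lambda(\infty)-\widetilde\Lambda(t)]\leq
\theta_0-\Lambda_0(t)$. Finally, for admissible $t$ and $E|fg_0|<\infty$, the
Glivenko--Cantelli theorem gives $\sup_{u\leq t}|\bar f(u)-E_uf|\cvp0$.

\paragraph{Proof of \eqref{B1}.}
The integrand of $\mathbb J_n$ is
$\log(1+\bar\ell_\gamma+\bar e_\gamma)-\bar\ell_\gamma$, which lies in
$[0,\bar e_\gamma]$. By \eqref{cs}, the times after $t$ contribute at most
$|\Delta|^2\Gamma_n\{\widetilde\Lambda(\infty)-\widetilde\Lambda(t)\}/2$. For the
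other times, put
\[
\omega_\eta=\sup_{0<|\Delta|\leq\eta}\Big\{\frac{|\ell_\gamma-\Delta^Td_0|}{|\Delta|}
+\frac{|e_\gamma-(\Delta^Td_0)^2/2|}{|\Delta|^2}\Big\}.
\]
Then $\omega_\eta\to0$ pointwise as $\eta\downarrow0$, and
$g_0\omega_\eta\leq(2L+L^2)g^*$, so $E[g_0\omega_\eta]\to0$. Hence, uniformly in
$u\leq t$ and $|\Delta|\leq\eta_n$,
\[
\bar\ell_\gamma(u)=\Delta^Th_0(u)+\op(|\Delta|),\qquad
\bar e_\gamma(u)=E_u(\Delta^Td_0)^2/2+\op(|\Delta|^2).
\]
The integrand thus equals $\Delta^T\Sigma(u)\Delta/2+\op(|\Delta|^2)$. Since
$n^{-1}\int_0^t\Sigma\,dN_\bullet\cvp\int_0^t\Sigma Q_0\,d\Lambda_0$, the statement
follows on letting $t$ increase.\qed

\paragraph{Proof of \eqref{B2}.}
The functions $f_v=\ell_{\gamma_0+\eta v}/\eta$ satisfy $|f_v-f_{v'}|\leq L|v-v'|$.
Put $L_i(u)=L(X_i)+\bar L(u)$ and $\Xi(y)=n^{-1}\sum_i\int_0^yL_i^2\,dN_i$. By
\eqref{avg}, $E\Xi(\infty)\leq4E[\delta L^2(X)]<\infty$. Take
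$\Omega_{n,K}=\{\Xi(\infty)\leq K\}$, and define
\[
\mathbb Z'(v)=n^{-1/2}\sum_i\int\{f_v(X_i)-\bar f_v(u)\}\,
1\{L_i(u)\leq n^{1/2},\ \Xi(u-)\leq K\}\,dM_i(u).
\]
The martingale defining $\mathbb Z'(v)-\mathbb Z'(v')$ has optional variation at
most $(K+1)|v-v'|^2$. By the Burkholder--Davis--Gundy inequality,
$\|\mathbb Z'(v)-\mathbb Z'(v')\|_p\leq c_p(K+1)^{1/2}|v-v'|$ for every $p\geq2$.
Kolmogorov's continuity criterion with $p>2q$ then bounds the mean of the
$1/2$-H\"older constant of $\mathbb Z'$, uniformly in $n$ and $\eta$.

On $\Omega_{n,K}$, the difference $\mathbb Z_n(f_v)-\mathbb Z'(v)$ involves only the
terms with $L_i>n^{1/2}$. It is therefore Lipschitz in $v$ with constant at most
$n^{-1}\sum_i\int L_i^2\{dN_i+g_0(X_i)R_i\,d\Lambda_0\}$, which has mean
$2E\Xi(\infty)$.\qed

\paragraph{Proof of \eqref{B3}.}
The remainder has second moment
$\int E[|\bar d_0-h_0|^2\w Q_{\gamma_0}]\,d\Lambda_0$. Fix $u$ with $Q_0(u)>0$. The
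variable inside the expectation tends to $0$ a.s. It is bounded by
$2\Gamma_n+2|h_0(u)|^2\w Q_{\gamma_0}(u)$, which is uniformly integrable and has
mean at most $4E[L^2g^*]$. Dominated convergence in $u$ finishes the proof.\qed

\paragraph{Proof of \eqref{B4}, \eqref{B5} and \eqref{B6}.}
At every event time, $1/G\leq r_nV_n^{1/2}$, and this bound is $\op(1)$ by
Lemma~\ref{l:bound}. Also $n|\w\gamma-\gamma_0|^2\Gamma_n=\Op(1)$. So by \eqref{cs},
$G_{\w\gamma}/G-1=\Op(1)G^{-1/2}=\op(1)$, where the factor $\Op(1)$ is the same for
all event times. This gives the first part of \eqref{B4}. It also gives, for every $t$,
\begin{align}
\int_t^\infty\Big\{\Big|\frac1{G_{\w\gamma}}-\frac1G\Big|
+\frac{|\w h_{\w\gamma}|}{n^{1/2}G_{\w\gamma}}\Big\}dN_\bullet
&\leq\Op(1)\int_t^\infty\frac{dN_\bullet}{G^{3/2}}\notag\\
&\leq\Op(1)\,r_nV_n^{1/2}\{\widetilde\Lambda(\infty)-\widetilde\Lambda(t)\}^{1/2},
\label{tail}
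\end{align}
with a factor $\Op(1)$ free of $t$. After division by $r_n$, the right side is small
in probability, uniformly in $n$, as $t$ increases.

Now fix an admissible $t$. The gradient of $g$ is continuous in $\gamma$ and is
dominated by the integrable function $Lg^*$. So $\w Q_\gamma\to Q_0$ and
$\w h_\gamma\to h_0$ in probability, uniformly on $[0,t]$ and in $\gamma$ between
$\gamma_0$ and $\w\gamma$. The mean value theorem for
$\gamma\mapsto1/\w Q_\gamma$ and the law of large numbers yield
\[
\sup_{y\leq t}|\w\Lambda(y)-\widetilde\Lambda(y)+H(y)^T(\w\gamma-\gamma_0)|
=\op(n^{-1/2}),\qquad\int_0^t\w h_{\w\gamma}\,d\w\Lambda\cvp H(t).
\]
If $w(0)=\infty$, then $n^{-1/2}=o(r_n)$, and this display and \eqref{tail} give
\eqref{B5}. If $w(0)<\infty$, then $r_n=O(n^{-1/2})$ and
$\int|h_0|^2d\Lambda_0\leq E[L^2g_0]\,w(0)<\infty$, and they give \eqref{B6}.

In the same way, since $E[\delta L^2(X)]<\infty$, the terms of $\w I$ with
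$Y_i\leq t$ converge to $\int_0^t\Sigma Q_0\,d\Lambda_0$. By \eqref{cs} the other
terms have norm at most
$2n^{-1}\sum_i\delta_i1\{Y_i>t\}L^2(X_i)+2\Gamma_n\{\w\theta-\w\Lambda(t)\}$, which
is negligible as $t$ increases. Hence $\w I\cvp I_0$.\qed

\section{Technical lemmas on the risk set}\label{C}

This section uses only (H1) and $E[g_0(X)]<\infty$. We shall need Rosenthal's
inequality: a martingale $z$ that starts at $0$ and has jumps bounded by $a$
satisfies $E\sup|z|^p\leq c_p(E\langle z\rangle(\infty)^{p/2}+a^p)$ for $p\geq2$.

Define the finite measure $d\pi=d\Lambda_0/r_n$ and the predictable process
$\xi=1/(r_nG)$, with values in $(0,\infty]$. Then $N_\bullet$ has compensator
$d\pi/\xi$, and
\[
U_n(y)=\int_0^y(\xi\,dN_\bullet-d\pi),\qquad V_n=\int\xi^2\,dN_\bullet,\qquad
EU_n=-E\pi\{\xi=\infty\}\leq0 .
\]
Put $\varepsilon=1-G/(nQ_0)$, so that $\xi=(s_n/Q_0)/(1-\varepsilon)$. For $K\geq1$ let
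\[
\G_K=\{u:\ Q_0(u)\geq Ks_n,\ \varepsilon(u)\leq1/2\},\qquad b_K=\pi(\G_K^c).
\]
On $\G_K$ we have $\xi\leq2s_n/Q_0\leq2/K$, so $\int_{\G_K}\xi\,d\pi\leq2$ by
\eqref{rn}. We decompose
\begin{equation}\label{dec}
U_n(y)=z_K(y)+\int_0^y1_{\G_K^c}\,\xi\,dN_\bullet-\int_0^y1_{\G_K^c}\,d\pi,
\qquad z_K(y)=\int_0^y1_{\G_K}\,\xi\,dM_\bullet .
\end{equation}
The martingale $z_K$ has predictable variation $\int_0^y1_{\G_K}\xi\,d\pi$. The
other two terms are monotone, and each has total mass of mean at most $Eb_K$.

\begin{lemma}\label{l:sv}
The following are equivalent: $w$ is slowly varying at $0$; $D(s_n)=o(r_n)$;
$D(Ks_n)=o(r_n)$ for every $K\geq1$.
\end{lemma}

\begin{proof}
We have $D(s)\leq2s\{w(s)-w(2s)\}\leq D(2s)$. So slow variation is equivalent to
$D(s)=o(sw(s))$. This implies the third condition, because $Ks_nw(Ks_n)\leq Kr_n$,
and the third implies the second. Finally, for $s_{n+1}\leq s\leq s_n$, we have
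$D(s)/(sw(s))\leq D(s_n)/r_{n+1}\leq2D(s_n)/r_n$.
\end{proof}

\begin{lemma}\label{l:risk}
We have $E\varepsilon^2\leq\rho/(nQ_0)$. For $K\geq1$ and $p\geq1$,
\[
\int_{Q_0\geq Ks_n}E[\varepsilon^2]\,\frac{s_n}{Q_0}\,d\pi\leq K^{-2},\qquad
\big\|\pi\{Q_0\geq Ks_n,\ \varepsilon>1/2\}\big\|_p\leq\frac{8p}K .
\]
In particular $\|b_K\|_p\leq D(Ks_n)/r_n+8p/K$.
\end{lemma}

\begin{proof}
The variable $G$ is a sum of $n$ independent nonnegative terms, each with mean $Q_0$
and second moment $\rho Q_0$. This gives the first bound. Chernoff's method with
$e^{-v}\leq1-v+v^2/2$ gives $\PP(\varepsilon>1/2)\leq\exp(-nQ_0/(8\rho))$ (Maurer,
2003). Hence $\PP(\varepsilon>1/2)^{1/p}\leq8p\rho/(nQ_0)$.

For $u<v$, \eqref{comp} gives
\[
Q_0(u)-Q_0(v)\geq E[g_0(X)\delta1\{u\leq Y<v\}]=\int_u^v\rho\,Q_0\,d\Lambda_0 .
\]
So the image under $Q_0$ of the atomless measure $\rho Q_0\,d\Lambda_0$ is dominated
by Lebesgue measure. Therefore, for $j=1,2$,
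\[
\int_{Q_0\geq Ks_n}\frac{\rho\,d\Lambda_0}{(nQ_0)^j}
\leq n^{-j}\int_{Ks_n}^\infty v^{-j-1}dv\leq(r_n/K)^j .
\]
The case $j=2$ gives the second bound. The case $j=1$ and Minkowski's integral
inequality give the third.
\end{proof}

\begin{lemma}\label{l:bound}
The sequences $E\sup_y|U_n(y)|$ and $EV_n^{1/2}$ are bounded. Moreover
$U_n\geq-A_n$, where $A_n=|z_1(\infty)|+b_1$ is bounded in $L^p$ for every $p<\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:risk}, $\|b_1\|_p\leq1+8p$. The jumps and the predictable variation
of $z_1$ are at most $2$, so Rosenthal's inequality bounds $\sup|z_1|$ in $L^p$. Now
use \eqref{dec} and
$V_n^{1/2}\leq(\int_{\G_1}\xi^2dN_\bullet)^{1/2}+\int_{\G_1^c}\xi\,dN_\bullet$.
\end{proof}

\begin{lemma}\label{l:clt}
Suppose that along a subsequence $D(Ks_n)=o(r_n)$ for every $K$. Then along it
$U_n\cvd\mathcal N(0,1)$, $V_n\cvp1$, and
$\sup_y|U_n(y)-s_n\int_0^ydM_\bullet/Q_0|\cvp0$.
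\end{lemma}

\begin{proof}
Choose $K=K_n\to\infty$ with $D(Ks_n)=o(r_n)$. Then $Eb_K\to0$. So $U_n$ and $V_n$
differ by $\op(1)$ from the terminal value and the optional variation of $z_K$. By
\eqref{rn}, $\int_{Q_0\geq Ks_n}(s_n/Q_0)\,d\pi$ lies between $1-D(Ks_n)/r_n$ and $1$.
On $\{Q_0\geq Ks_n\}$ we have $|1_{\G_K}\xi-s_n/Q_0|\leq2|\varepsilon|s_n/Q_0$. By
Lemma~\ref{l:risk} and the Cauchy--Schwarz inequality, the $\pi$-integral of this
bound has mean at most $2/K$. Hence $\langle z_K\rangle(\infty)\cvp1$. The jumps of
$z_K$ are at most $2/K$, so the martingale central limit theorem gives the first two
claims.

The difference in the third claim equals $\int_0^y\varepsilon\,dU_n$. Its part on
$\G_K$ is a martingale with variance $E\int_{\G_K}\varepsilon^2\xi\,d\pi\leq2K^{-2}$,
to which Doob's inequality applies. Its part on $\G_K^c$ has total variation of mean
at most $2E\int_{\G_K^c}|\varepsilon|\,d\pi\leq4D(Ks_n)/r_n+2Eb_K$. Here we used that
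$E|\varepsilon|\leq2$, and that $|\varepsilon|\leq1$ when $\varepsilon>1/2$.
\end{proof}

The next lemma is a correlation inequality of Harris type. It expresses the fact
that events deplete the risk set.

\begin{lemma}\label{l:mono}
Let $z$ be a bounded martingale of finite variation, with $z(0)=0$ and nonnegative
jumps. Let $\psi$ be bounded and nonincreasing. Then $E[z(t)\psi(G(t+))]\geq0$ for
every $t$.
\end{lemma}

\begin{proof}
Given $\mathcal F_v$, with $v\leq t$, the indicators $1\{Y_i>t\}$ are independent,
with means
\[
1\{C_i>t\}\,(1-N_i(v))\exp\{-g_0(X_i)(\Lambda_0(t)-\Lambda_0(v))\}.
\]
As functions of $v$, these means have finite variation and jump only downwards. The
bounded martingale $\Phi(v)=E[\psi(G(t+))\mid\mathcal F_v]$ is a polynomial in them,
with $\mathcal F_0$-measurable coefficients, and is nonincreasing in each. So its
jumps are nonnegative. Integration by parts shows that $E[z(t)\Phi(t)]$ is the
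expected sum of the products of the jumps of $z$ and $\Phi$.
\end{proof}

\begin{lemma}\label{l:skew}
Suppose that along a subsequence $U_n\cvd U\sim\mathcal N(0,\sigma^2)$, where
$\sigma\geq0$. Then along it $D(Ks_n)=o(r_n)$ for every $K\geq1$. In particular
$\sigma=1$.
\end{lemma}

\begin{proof}
The idea is that jumps of non-negligible size would give $U$ a positive third
moment. All limits in $n$ are taken along the subsequence.

\textit{Step 1: large jumps are rare.} The negative parts $U_n^-\leq A_n$ are
uniformly integrable, and $EU_n^+\leq EU_n^-$. As $EU^+=EU^-$, Fatou's lemma gives
$EU_n^+\to EU^+$. So $(U_n)$ is uniformly integrable and $EU_n\to0$. For $a\geq2$ put
\[
J_a=\int1\{\xi>a\}\,\xi\,dN_\bullet,\qquad\beta_a=\pi\{\xi>a\}.
\]
Since $\{\xi>a\}\subset\G_1^c$, we have $\beta_a\leq b_1$, and \eqref{dec} gives
$J_a\leq U_n+A_n$. Moreover $J_a$ is either $0$ or larger than $a$. Hence
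\[
E\beta_a=EJ_a-EU_n\leq2E[U_n1\{U_n\geq a/2\}]+2E[A_n1\{A_n\geq a/2\}]-EU_n .
\]
It follows that $\epsilon(a):=\limsup_nE\beta_a$ is $O(a^{-p})$ as $a\to\infty$, for
every $p$.

\textit{Step 2: the truncated third moment is small.} Let
$z^a(y)=\int_0^y1\{\xi\leq a\}\,\xi\,dM_\bullet$, which for fixed $n$ is a bounded
martingale. Its jumps are at most $a$ and its predictable variation is at most
$2+ab_1$. So $\|\sup|z^a|\|_4\leq ca$. Also $U_n-z^a(\infty)=J_a-\beta_a$. Thus any
joint limit point $(U,z)$ of $(U_n,z^a(\infty))$ satisfies
$\|U-z\|_1\leq2\epsilon(a)$ and $\|U-z\|_4\leq ca$. H\"older's inequality gives
$\|U-z\|_3\leq c\,\epsilon(a)^{1/9}a^{8/9}$. Third moments converge, by boundedness
in $L^4$, and $EU^3=0$. Therefore
\[
\lim_{a\to\infty}\limsup_n|Ez^a(\infty)^3|=0 .
\]

\textit{Step 3: it controls the jumps.} The change of variables formula and
\eqref{comp} give
\[
Ez^a(\infty)^3=E\int\{3z^a(u)\xi(u)+\xi(u)^2\}\,1\{\xi(u)\leq a\}\,d\pi(u).
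\]
Write $\xi1\{\xi\leq a\}=\min(\xi,a)-a1\{\xi>a\}$. For $\pi$-almost every $u$ we have
$G(u)=G(u+)$ a.s., and then $E[z^a(u)\min(\xi(u),a)]\geq0$ by Lemma~\ref{l:mono}.
Consequently
\[
E\int\min(\xi,1)^2d\pi\leq Ez^a(\infty)^3+3aE[\beta_a\sup|z^a|]+E\beta_a .
\]
Since $\|\beta_a\|_{4/3}\leq\|\beta_a\|_1^{1/2}\|b_1\|_2^{1/2}$, the middle term has
limit superior at most $ca^2\epsilon(a)^{1/2}$. Letting $a\to\infty$ shows that the
left side tends to $0$.

If $Q_0(u)<Ks_n$, Markov's inequality gives $\PP(\xi(u)\geq1/(2K))\geq1/2$. So the
left side is at least $D(Ks_n)/(8K^2r_n)$. This proves the first claim, and the
second follows from Lemma~\ref{l:clt}.
\end{proof}

\begin{lemma}\label{l:exp}
For every $n$ and every $\lambda>0$,
\[
Ee^{\lambda U_n-\lambda^2V_n/2}\leq
\min\big\{1,\ e^{-\lambda D(s_n)/(3r_n)}+1/\lambda\big\}.
\]
\end{lemma}

\begin{proof}
Let $k(v)=e^{v-v^2/2}-1$ for $v\in[0,\infty]$. Then $k(v)\leq\min(v,2/3)$, and
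$k\geq0$ on $[0,1]$. The stochastic exponential of $\int k(\lambda\xi)\,dM_\bullet$ is
\[
\mathcal E(y)=\exp\Big\{\int_0^y(\lambda\xi-\lambda^2\xi^2/2)\,dN_\bullet
-\int_0^y\frac{k(\lambda\xi)}\xi\,d\pi\Big\}.
\]
It is a positive supermartingale with $\mathcal E(0)=1$, and
\begin{equation}\label{fact}
e^{\lambda U_n-\lambda^2V_n/2}=\mathcal E(\infty)
\exp\Big\{-\int\Big(\lambda-\frac{k(\lambda\xi)}\xi\Big)d\pi\Big\}.
\end{equation}
The last integrand is nonnegative, which gives the bound $1$. It is at least
$\lambda/3$ wherever $\lambda\xi\geq1$.

For the other bound we may assume $D(s_n)>0$. Let $t=\inf\{u:Q_0(u)<s_n\}$, so that
$\pi(t,\infty)=D(s_n)/r_n$ and $EG(t+)\leq ns_n=1/r_n$. The event
$\mathcal A=\{G(t+)>\lambda/r_n\}$ belongs to $\mathcal F_t$ and has probability at
most $1/\lambda$. Outside $\mathcal A$ we have $\lambda\xi\geq1$ on $(t,\infty)$. So
the complement of $\mathcal A$ contributes at most $e^{-\lambda D(s_n)/(3r_n)}$ to
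the mean of \eqref{fact}.

On $\mathcal A$ we have $\lambda\xi<1$ on $[0,t]$. There
$\mathcal E(t)=\mathcal E^+(t)$, where $\mathcal E^+$ is the stochastic exponential
of $\int\max\{k(\lambda\xi),0\}\,dM_\bullet$. This martingale is bounded by
$e^{n/2}$ and has nonnegative jumps. Apply Lemma~\ref{l:mono} with
$z=\mathcal E^+-1$ and $\psi(v)=-1\{v>\lambda/r_n\}$. We obtain
\[
E[\mathcal E(\infty)1_{\mathcal A}]\leq E[\mathcal E^+(t)1_{\mathcal A}]
\leq\PP(\mathcal A)\leq1/\lambda .\qedhere
\]
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Andersen, P.K., Borgan, \O., Gill, R.D. and Keiding, N. (1993).
\textit{Statistical Models Based on Counting Processes}. Springer.

Andersen, P.K. and Gill, R.D. (1982). Cox's regression model for counting processes:
a large sample study. \textit{Ann. Statist.} 10, 1100--1120.

Beyhum, J., El Ghouch, A., Portier, F. and Van Keilegom, I. (2022). On an extension
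of the promotion time cure model. \textit{Ann. Statist.} 50, 537--559.

Chen, K. and Lo, S.-H. (1997). On the rate of uniform convergence of the
product-limit estimator: strong and weak laws. \textit{Ann. Statist.} 25, 1050--1087.

de la Pe\~na, V.H., Klass, M.J. and Lai, T.L. (2004). Self-normalized processes:
exponential inequalities, moment bounds and iterated logarithm laws.
\textit{Ann. Probab.} 32, 1902--1933.

Feller, W. (1971). \textit{An Introduction to Probability Theory and Its
Applications}, Vol.~II, 2nd ed. Wiley.

Gill, R.D. (1983). Large sample behaviour of the product-limit estimator on the
whole line. \textit{Ann. Statist.} 11, 49--58.

Gin\'e, E., G\"otze, F. and Mason, D.M. (1997). When is the Student $t$-statistic
asymptotically standard normal? \textit{Ann. Probab.} 25, 1514--1531.

Klass, M.J. (1980). Precision bounds for the relative error in the approximation of
$E|S_n|$ and extensions. \textit{Ann. Probab.} 8, 350--367.

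Lopuha\"a, H.P. and Nane, G.F. (2013). An asymptotic linear representation for the
Breslow estimator. \textit{Comm. Statist. Theory Methods} 42, 1314--1324.
arXiv:1505.02570.

Maller, R.A. and Zhou, X. (1996). \textit{Survival Analysis with Long-Term
Survivors}. Wiley.

Maurer, A. (2003). A bound on the deviation probability for sums of non-negative
random variables. \textit{J. Inequal. Pure Appl. Math.} 4, Article 15.

Portier, F., El Ghouch, A. and Van Keilegom, I. (2017). Efficiency and bootstrap in
the promotion time cure model. \textit{Bernoulli} 23, 3437--3468.

Portier, F., Van Keilegom, I. and El Ghouch, A. (2018). On an extension of the
promotion time cure model. arXiv:1806.01082.

Prentice, R.L. and Self, S.G. (1983). Asymptotic distribution theory for Cox-type
regression models with general relative risk form. \textit{Ann. Statist.} 11,
804--813.

Sato, K. (1999). \textit{L\'evy Processes and Infinitely Divisible Distributions}.
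Cambridge University Press.

Tsodikov, A. (1998). A proportional hazards model taking account of long-term
survivors. \textit{Biometrics} 54, 1508--1516.

Yakovlev, A.Y. and Tsodikov, A.D. (1996). \textit{Stochastic Models of Tumor Latency
and Their Biostatistical Applications}. World Scientific.

Ying, Z. (1989). A note on the asymptotic properties of the product-limit estimator
on the whole line. \textit{Statist. Probab. Lett.} 7, 311--314.

Zeng, D., Yin, G. and Ibrahim, J.G. (2006). Semiparametric transformation models for
survival data with a cure fraction. \textit{J. Amer. Statist. Assoc.} 101, 670--684.

\endgroup
\end{document}
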